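\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\A{\mathbb A}\def\K{\mathbb K}\def\T{\mathbb T}
\def\Si{\Sigma}\def\s{\mathfrak s}\def\ft{\mathfrak t}\def\cR{\mathcal R}
\def\al{\alpha}\def\be{\beta}\def\ve{\varepsilon}
\def\SW{\mathrm{SW}}\def\Sym{\mathrm{Sym}}\def\PD{\mathrm{PD}}
\def\HM{\check{\mathit{HM}}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{An explicit sum formula\\ for Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

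\begin{abstract}
We define relative Seiberg--Witten invariants of a surface $\Si$ in a closed $4$-manifold, with values in the integral homology of the symmetric products of $\Si$, and prove a sum formula for them. The genus and the self-intersection of $\Si$ are arbitrary, and no regularity hypothesis is needed. The relative invariants are given in closed form by the absolute ones. Thus the invariants of $X_1\#_\Si X_2$, summed over rim tori, are an explicit bilinear expression in those of $X_1$ and $X_2$. This gives an unconditional formula of the kind proposed by Farajzadeh-Tehrani and Safari, and extends the formulas of Morgan--Szab\'o--Taubes and Mu\~noz--Wang. For non-zero self-intersection we also separate the individual spin$^c$ structures when the group of rim tori is infinite.
\end{abstract}

\tableofcontents

\section{Introduction}

The Gromov--Witten (GW) invariants of a symplectic sum are computed by pairing relative invariants of the two summands. In dimension four, Taubes' theorem \cite{T1} suggests a smooth counterpart for Seiberg--Witten (SW) invariants. A surface $\Si\subset X$ of genus $g$ should have relative invariants in $H_*(\Sym^d\Si)$, and the invariants of a sum $X_1\#_\Si X_2$ should be their intersection numbers.

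\medskip\noindent
When $\Si\cdot\Si=0$, Morgan--Szab\'o--Taubes \cite{MST} proved a product formula for spin$^c$ structures with $|c_1\cdot\Si|=2g-2$. Mu\~noz--Wang \cite{MW} treated $g\ge2$ and $c_1\cdot\Si\ne0$, in terms of the inverse of a matrix of invariants of $\Si\times S^2$. Jabuka--Mark \cite{JM} obtained formulas of this kind for the Ozsv\'ath--Szab\'o invariants. When $\Si\cdot\Si\neq0$, there are reducible solutions on the neck, together with several symmetric products joined by flow lines, or \emph{tunnelings} \cite{MOY}. For $g>0$ and $b^+(X_i-\Si)>0$, Farajzadeh-Tehrani--Safari \cite{FS} give two sum formulas. The first involves invariants defined with a holomorphic $1$-form, and an unspecified sign for each term. The second is the expected pairing on symmetric products. Both it and the invariants in it are conditional on the regularity of the tunneling spaces.

\medskip\noindent
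That regularity can fail; see Remark~\ref{tunnel}. In this paper we avoid it, and we compute the relative invariants as well.

\medskip\noindent
All manifolds are smooth, connected and oriented. Call a pair $(X,\Si)$ of a closed $4$-manifold and a closed embedded surface of genus $g\ge0$ \emph{admissible} if $b^+(X)\geq1$ and $[\Si]$ is not torsion. Given a homology orientation, the SW invariant of a spin$^c$ structure $\s$ is a linear map
$$
\SW_X(\s;\cdot)\colon \A(X)=\Lambda^*\big(H_1(X;\Z)/\mathrm{tors}\big)\otimes\Z[U]\longrightarrow\Z,\qquad \deg U=2 .
$$
If $b^+(X)=1$ we choose a component of the positive cone. If moreover $\Si\cdot\Si\geq0$, it must be the one whose closure contains $\Si$. Chamber and sign conventions are in Section~\ref{ruled}. We write $\s+\Si$ for the twist of $\s$ by the line bundle dual to $\Si$, and put
$$
d(\s)=g-1+\tfrac12\big(c_1(\s)\cdot\Si-\Si\cdot\Si\big).
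$$
If the pair is symplectic and $\s$ is the canonical structure twisted by a class $D$, then $d(\s)=D\cdot\Si$.

\medskip\noindent
Let $\A=\A(\Si)$, let $a_i,b_i$ be a symplectic basis of $H_1(\Si)$, and set
$$
\theta=\sum_{i=1}^g a_ib_i,\qquad J_d=U^{g-1-d}e^{\theta/U}\in\A[U^{-1}]\quad(d\in\Z).
$$
For $x\in\A[U^{-1}]$, write $x=[x]_++[x]_-$ for its parts with non-negative and negative powers of $U$. Let $\Res x$ be the coefficient of $a_1b_1\cdots a_gb_g\,U^{-1}$. Macdonald's theorem says that
$$
H^*(\Sym^d\Si;\Z)=\A/I_d,\qquad I_d=\{y\in\A: J_dy\in\A\},
$$
where $\Sym^d\Si$ is empty for $d<0$.

\begin{thmx}\label{thmA}
Let $(X,\Si)$ be admissible, $\s$ a spin$^c$ structure on $X$, $d=d(\s)$, and $z\in\A(X)$. Then
$$
\SW_X(\s;zy)=\SW_X(\s-\Si;zJ_dy)\qquad\text{for all }y\in I_d .
$$
Consequently the functional
\begin{equation}\label{rel}
y\longmapsto \SW_X(\s;zy)-\SW_X\big(\s-\Si;z[J_dy]_+\big)
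\end{equation}
on $\A$ defines a class $\SW^{X,\Si}(\s;z)\in H_*(\Sym^d\Si;\Z)$.
\end{thmx}

\noindent
We call this class the \emph{relative invariant}. For $\Si\cdot\Si<0$ and $d<0$, the identity is the relation of Ozsv\'ath--Szab\'o \cite{OS1}. Relations in further ranges appear in \cite{OS2,MW}.

\medskip\noindent
Now let $X=X_1\#_\Si X_2$, where $\Si$ has self-intersection $n\geq0$ in $X_1$ and $-n$ in $X_2$, and let $Y$ be the separating circle bundle. If $b^+(X)=1$, we use the cone inherited from $X_2$ when $n>0$, and the one determined by $\Si$ when $n=0$. The group $\cR$ of \emph{rim tori} is the image of
$$
H^1(\Si;\Z)\longrightarrow H^1(Y;\Z)\longrightarrow H^2(X;\Z).
$$
Near $\Si$, a spin$^c$ structure $\s_i$ on $X_i$ is the canonical structure of a complex disk bundle twisted by a line bundle of degree $d(\s_i)$. The two canonical structures agree on the neck. So if $d(\s_1)=d(\s_2)$ we obtain a structure $\s_1\#\s_2$ on $X$, well defined up to $\cR$. For $n>0$, its $\cR$-orbit consists of all structures with the given restrictions to $X_1-\Si$ and $X_2-\Si$.

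The meridian of $\Si$ is torsion, so $\A(X_i)=\A(X_i-\Si)$, and products $z_1z_2$ with $z_i\in\A(X_i)$ span $\A(X)$. Fix homogeneous $z_1,z_2$. We record the absolute invariants of $X_i$ by the elements $S_i(\s)=[S_i(\s)]_-$ of $\A[U^{-1}]$ defined by
$$
\Res\big(S_i(\s)\,y\big)=\SW_{X_i}(\s;z_iy)\qquad(y\in\A).
$$

\begin{thmx}\label{thmB}
Suppose $(X_1,\Si)$ and $(X_2,\Si)$ are admissible and $d(\s_1)=d(\s_2)=d$. Put
$$
\s_{1,j}=\s_1+j\Si,\qquad \s_{2,j}=\s_2-j\Si,\qquad d_j=d+jn .
$$
Then
\begin{equation}\label{sum}
\begin{split}
\ve\sum_{r\in\cR}\SW_X(\s_1\#\s_2+r;z_1z_2)
={}&\sum_{j\in\Z}\SW^{X_1,\Si}(\s_{1,j};z_1)\cdot\SW^{X_2,\Si}(\s_{2,j};z_2)\\
&-\sum_{j\in\Z}\Res\big(S_1(\s_{1,j}-\Si)\,J_{d_j}\,S_2(\s_{2,j}-\Si)\big).
\end{split}
\end{equation}
The sums are finite, and the dot is the intersection number in $\Sym^{d_j}\Si$. The sign $\ve$ depends on the homology orientations and the parities of $\deg z_i$, but not on the spin$^c$ structures.

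The second sum can be absorbed into the invariants of $(X_2,\Si)$. Define $q_j\in\A$ by $q_j=0$ for $j\gg0$ and $q_j=\big[J_{d_{j+1}}(S_2(\s_{2,j+2})+q_{j+1})\big]_+$. Then the right side of \eqref{sum} equals
\begin{equation}\label{diag}
\sum_{j\in\Z}\SW^{X_1,\Si}(\s_{1,j};z_1)\cdot\Big(\SW^{X_2,\Si}(\s_{2,j};z_2)-\PD(q_j)\Big).
\end{equation}
\end{thmx}

\noindent
Expanded by the K\"unneth decomposition of the diagonal, \eqref{diag} has the form of the conditional formula of \cite{FS}. Only terms with $d_j\le g-2$ occur in the second sum of \eqref{sum}, as one sees from the powers of $U$. This sum cannot be omitted in general; see Example~\ref{ex81}. Under the usual hypotheses the formula becomes very short.

\begin{corollary}\label{simple}
Suppose in addition that $g\geq2$ and that each $X_i$ has $b_1=0$, $b^+>1$ and simple type. Then, for every $n\ge0$,
\begin{align*}
\ve\sum_{r\in\cR}\SW_X(\s_1\#\s_2+r;1)={}&\sum_{j:\,d_j=0}\SW_{X_1}(\s_{1,j};1)\,\SW_{X_2}(\s_{2,j};1)\\
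&+(-1)^{g-1}\!\!\sum_{j:\,d_j=2g-2}\!\!\SW_{X_1}(\s_{1,j}-\Si;1)\,\SW_{X_2}(\s_{2,j}-\Si;1).
\end{align*}
\end{corollary}

\noindent
It is asked in \cite[Sec.~1]{FS} whether refined relative invariants can separate the terms on the left of \eqref{sum}. If $\cR=0$ there is only one term. The next theorem covers $n>0$ with $\cR$ infinite, which is the case whenever $b_1(X_1)+b_1(X_2)<2g$.

\begin{thmx}\label{thmC}
In Theorem~\ref{thmB}, suppose $n>0$ and $\cR$ is infinite. Let $\chi\colon\cR\to\C^*$ be a character of infinite order, regarded as a character of $H^1(\Si;\Z)$. There are complex numbers $\SW_\chi^{X_i,\Si}(\s,k;z_i)$, for $1\le k\le\binom{2g-2}{d(\s)}$, each defined from the pair $(X_i,\Si)$ alone, such that
$$
\pm\sum_{r\in\cR}\chi(r)\,\SW_X(\s_1\#\s_2+r;z_1z_2)=\!\!\sum_{j:\,0\le d_j\le2g-2}\ \sum_k\SW_\chi^{X_1,\Si}(\s_{1,j},k;z_1)\,\SW_\chi^{X_2,\Si}(\s_{2,j},k;z_2).
$$
These identities determine each individual invariant $\SW_X(\s_1\#\s_2+r;z_1z_2)$.
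\end{thmx}

\noindent
The numbers in Theorem~\ref{thmC} are coordinates of a Floer class in a basis chosen once for $(g,n,\chi)$. They are normalized by the identifications used to form $\s_1\#\s_2$.

\begin{remark}
We do not identify our classes with the moduli space integrals of \cite{FS}, in the cases where those exist, or with relative GW invariants. We also do not prove a version of Theorem~\ref{thmC} for $n=0$ or for finite non-trivial $\cR$.
\end{remark}

\noindent
The plan of the proof is the one Mu\~noz--Wang \cite{MW} used for $S^1\times\Si$. One bounds the Floer homology of $Y$ from above, and then uses the invariants of a ruled surface to show that classes coming from the disk bundle attain the bound. For $n>0$ the Floer group is infinite dimensional. We therefore use all spin$^c$ structures on the disk bundle at once and count in each degree. Section~\ref{review} collects the known results that we need. In Section~\ref{main} we construct the basis, invert its pairing matrix in closed form, and prove Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{rim} proves Theorem~\ref{thmC}.

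\section{A review of the ingredients}\label{review}

Let $N_i\subset X_i$ be a closed tubular neighborhood of $\Si$, and let $X_i^\circ$ be the closure of its complement. Orient $Y$ so that
$$
Y=\partial N_1=\partial X_2^\circ,\qquad -Y=\partial N_2=\partial X_1^\circ .
$$
A piece $Z\in\{N_1,X_2^\circ\}$ and a piece $Z'\in\{N_2,X_1^\circ\}$ form one of four closed manifolds:
$$
P=N_1\cup N_2,\qquad X_1=N_1\cup X_1^\circ,\qquad X_2=X_2^\circ\cup N_2,\qquad X=X_2^\circ\cup X_1^\circ .
$$

\subsection{Symmetric products}

By Macdonald \cite{Mac}, the ring $V_d=H^*(\Sym^d\Si;\Z)$ is a torsion-free quotient of $\A$. The class $U$ is dual to the divisors containing a given point. The class $a\in H_1(\Si)$ pulls back to $\sum_i\mathrm{pr}_i^*\PD(a)$ on $\Si^d$. The Poincar\'e polynomial and the fundamental class are
\begin{equation}\label{mac}
\sum_{p,q\ge0,\ p+q\le d}\binom{2g}{p}x^{p+2q},\qquad \int_{\Sym^d\Si}y=\Res(J_dy).
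\end{equation}
The second formula says that the monomials $U^{d-|I|}\prod_{i\in I}a_ib_i$ integrate to $1$ and all other monomials to $0$.

An element $x\in\A[U^{-1}]$ satisfies $\Res(xy)=0$ for all $y\in\A$ exactly when $x\in\A$. So Poincar\'e duality gives $V_d=\A/I_d$. This also holds for $d<0$, since then $J_d\in\A$. We will often use that $\Res([x]_-[x']_-)=0$.

We regard homology classes of $\Sym^d\Si$ as functionals on $\A$ that vanish on $I_d$. Our conventions for duals and intersection numbers are
$$
\PD(w)(y)=\Res(J_dwy),\qquad \rho\cdot\PD(w)=\rho(w).
$$
For each $d$, fix a set $B_d\subset\A$ of homogeneous lifts of a basis of $V_d$.

\subsection{SW invariants of ruled surfaces}\label{ruled}

We use the conventions that are natural on a K\"ahler surface. For the twist of the canonical structure by a class $D$, the moduli space is the space of effective divisors in that class. It has its complex orientation, and $U$ is dual to the divisors through a point. When $b^+=1$, a component of the positive cone selects one of the two chambers. We take the one which, for the component containing a K\"ahler class, gives this moduli space.

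Write $P=\mathbb P(\mathcal O\oplus\mathcal N)$ with $\deg\mathcal N=n$. Let $F$ be the fiber and $\Si_i\subset N_i$ the two sections. The class $D=a\Si_1+bF$ has $D\cdot\Si_2=b$ and $D\cdot\Si_1=b+an$. For the cone containing the K\"ahler classes,
\begin{equation}\label{P}
\SW_P(D;y)=\begin{cases}\Res\big(J_bJ_{b+n}\cdots J_{b+an}\,y\big)&\text{if }a\geq0,\\ 0&\text{if }a<0;\end{cases}
\end{equation}
see \cite{LL,OT}. Indeed, $D$ is not effective if $a<0$. If $a\geq0$ then $K_P-D$ is not effective, so the invariant equals the wall-crossing term. This term is the integral over the Picard torus of the Segre class of the index bundle. A line bundle in the class $D$ pushes forward to a sum of line bundles on $\Si$ of degrees $b,b+n,\dots,b+an$. A summand of degree $e$ contributes an index bundle of rank $e+1-g$ and Segre class $e^\theta$, that is, the factor $J_e$.

\subsection{Gluing along a circle bundle}\label{gluing}

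We state the pairing formulas of Kronheimer--Mrowka \cite{KM} in the form we need. Below, $\pm$ denotes a sign that depends on the homology orientations and the parities of the insertions, but not on spin$^c$ structures.

\medskip\noindent
\textbf{The case $n>0$.} We use rational coefficients. We add $b_1(Y)/2$ to the $\Q$-grading of \cite[Sec.~28.3]{KM}, to match Heegaard Floer conventions. Let $\s,\s'$ be spin$^c$ structures on $Z,Z'$ that are torsion on $Y$. The piece $Z'$ has invariants $\hat\psi(Z',\s';z')\in\widehat{\mathit{HM}}(-Y)$. Since $b^+(Z)\geq1$, there is a perturbation on $Z$ without reducible solutions. It defines classes $\check\psi(Z,\s;z)\in\HM(Y)$, which lift $\hat\psi(Z,\s;z)$ and have degree
\begin{equation}\label{degree}
\tfrac14\big(c_1(\s)^2-2\chi(Z)-3\sigma(Z)\big)-\tfrac12-\deg z .
\end{equation}
The pairing formula is
\begin{equation}\label{glue1}
\big\langle\check\psi(Z,\s;z),\hat\psi(Z',\s';z')\big\rangle=\pm\sum_{\mathfrak u|_Z=\s,\ \mathfrak u|_{Z'}=\s'}\SW_{Z\cup Z'}(\mathfrak u;zz');
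\end{equation}
see \cite[Secs.~3.5, 3.6 and 27]{KM}.

The hypothesis $b^+(Z)\geq2$ in the construction of the mixed map there serves to make $\check\psi$ independent of the perturbation, which we do not need. The construction and the composition law use only the absence of reducibles on $Z$. If $b^+(Z)=1$, we perturb by a large multiple of a cut-off of the $L^2$ self-dual harmonic form of $Z$, with the sign prescribed by the cone. If also $b^+(Z\cup Z')=1$, the self-dual harmonic form of $Z\cup Z'$ converges to this form as the neck lengthens. Hence the right side of \eqref{glue1} is taken in the cone inherited from $Z$. For $Z=N_1$ we use the cone containing $\Si$.

\medskip\noindent
\textbf{The case $n=0$.} Fix $d$, and give each $N_i$ the structure of degree $d$. Since $\Si$ is not torsion in $X_i$, all four pieces carry closed $2$-forms $\omega$ that agree along $Y=S^1\times\Si$ and represent there the unit area class of $\Si$. Perturb the equations by a large multiple of $\omega$, with the sign that gives divisors in the K\"ahler case. There are then no reducibles on $Y$.

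Let $\K$ be the field of series $\sum c_it^{\lambda_i}$ with $c_i\in\Q$ and real $\lambda_i\to\infty$. The theory of non-exact perturbations \cite[Ch.~VIII]{KM} gives a Floer group $H_d$ over $\K$ and classes $\psi(Z;z)\in H_d$, $\psi(Z';z')\in H_d^*$. They satisfy \eqref{glue1}, with the term $\mathfrak u$ weighted by $t^{c_1(\mathfrak u)\cdot[\omega]/2}$. If $b^+(Z\cup Z')=1$, the period point tends to the ray of $\Si$ as the neck lengthens, so the chamber is the one we have chosen.

Let $\mathfrak u_0$ be $dF$, $\s_1$, $\s_2$, $\s_1\#\s_2$ on $P$, $X_1$, $X_2$, $X$, respectively. By Chern--Weil theory, the exponent of $\mathfrak u_0$ is the sum of a number attached to $Z$ and a number attached to $Z'$. Also $\omega$ vanishes on rim tori. After multiplying the invariants of each piece by a power of $t$, we therefore have
\begin{equation}\label{glue0}
\big\langle\psi(Z;z),\psi(Z';z')\big\rangle=\pm\sum_{m\in\Z}t^m\sum_r\SW_{Z\cup Z'}(\mathfrak u_0+m\Si+r;zz').
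\end{equation}
Here $r$ runs over the rim tori, which vanish in $P$, $X_1$ and $X_2$.

\subsection{Floer homology of a circle bundle}

For $n>0$ and $e\in\Z$, put
$$
\delta_e=\frac{(2e+2-2g+n)^2}{4n}+g-\frac94 .
$$
The next lemma is a graded form of the computation in \cite[Sec.~5.2]{OS4}. Compare \cite{NW} for embedded contact homology.

\begin{lemma}\label{bound1}
Let $n>0$, and let $\HM(Y)$ be summed over the torsion spin$^c$ structures. For every degree $m$,
$$
\dim_\Q\HM_m(Y;\Q)\le\sum_{e\geq0}\dim H^{\delta_e-m}(\Sym^e\Si;\Q).
$$
\end{lemma}

\begin{proof}
By the universal coefficient theorem it suffices to count over $\F_2$. We have $\HM_m(Y;\F_2)\cong HF^+_m(Y;\F_2)$. The isomorphism is due to \cite{KLT} and to \cite{CGH,T2}, and the latter version preserves absolute gradings by \cite{CG,HR,R}.

The manifold $Y$ is $n$-surgery on the Borromean knot in $\#^{2g}S^1\times S^2$. Its knot complex is $C=\Lambda^*(\F_2^{2g})\otimes\F_2[U,U^{-1}]$, with zero differential \cite[Sec.~9]{OS3}. For $x\in\Lambda^{2g-p}$, the element $U^lx$ has filtration $(i,j)=(-l,g-p-l)$ and degree $g-p-2l$. Put
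$$
\mathsf A_s=C\{i\geq0\text{ or }j\geq s\},\qquad \mathsf B_s=C\{i\geq0\}.
$$
By the surgery formula \cite[Sec.~4, Thm.~4.10]{OS4}, $HF^+(Y)$ is the homology of the cone of
$$
\mathsf v+\mathsf h\colon\bigoplus_{s\in\Z}\mathsf A_s\longrightarrow\bigoplus_{s\in\Z}\mathsf B_s .
$$
Here $\mathsf v\colon\mathsf A_s\to\mathsf B_s$ is the projection, and $\mathsf h$ maps $\mathsf A_s$ to $\mathsf B_{s+n}$. The grading of $\mathsf B_s$ is raised by the degree $\frac{(2s-n)^2}{4n}-\frac54$ of the corresponding $2$-handle cobordism map, and that of $\mathsf A_s$ by one more.

Only finitely many $s$ contribute in each degree, and $\mathsf v$ is onto. Descending induction on $s$ shows that $\mathsf v+\mathsf h$ is onto. So its kernel has the same graded dimension as
$$
\ker\mathsf v=\bigoplus_sC\{i<0,\ j\geq s\}.
$$
Put $e=g-1-s$. The $s$-th summand is spanned by the $U^{1+q}x$ with $x\in\Lambda^{2g-p}$, $q\ge0$ and $p+q\le e$. Such an element has degree $\delta_e-p-2q$ in the cone. Now compare with \eqref{mac}.
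\end{proof}

\begin{lemma}\label{bound0}
If $n=0$, then $\dim_\K H_d\le\operatorname{rank}V_d$.
\end{lemma}

\begin{proof}
Lee--Taubes \cite[Sec.~6]{LT} identify the Floer cohomology of a mapping torus, perturbed by a large multiple of the fiberwise area form, with periodic Floer homology. With Novikov coefficients this requires no monotonicity. The latter complex is generated by the collections of periodic orbits in a given class, here $d[S^1]$, in which hyperbolic orbits have multiplicity one.

Take for the monodromy a generic Hamiltonian map close to a short-time flow of a perfect Morse function on $\Si$. Its only orbits of period at most $d$ are two elliptic and $2g$ hyperbolic fixed points. So there are $\sum_{p+q\le d}\binom{2g}{p}$ generators.
\end{proof}

\section{Relative invariants and the sum formula}\label{main}

In the setting of Theorem~\ref{thmB}, write
$$
h_j=S_1(\s_{1,j}),\qquad f_j=S_2(\s_{2,j}),\qquad J_{(j)}=J_{d_j}.
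$$
Note that $\s_{1,j}-\Si=\s_{1,j-1}$ and $\s_{2,j}-\Si=\s_{2,j+1}$. The following proposition says that $X_2^\circ$ can be replaced by a linear combination of copies of $N_1$ with insertions.

\begin{proposition}\label{key}
We have $h_j=0$ for $j\ll0$. There are $y_j\in\A\otimes\Q$, zero for $j\gg0$, such that
\begin{gather}
f_i=\Big[\sum_{j\geq i}J_{(i)}J_{(i+1)}\cdots J_{(j)}\,y_j\Big]_-\qquad\text{for all }i\in\Z,\label{keya}\\
\ve\sum_{r\in\cR}\SW_X(\s_1\#\s_2+r;z_1z_2)=\sum_j\Res(h_jy_j).\label{keyb}
\end{gather}
\end{proposition}

\subsection{Disk bundles of non-zero degree}\label{nonzero}

Let $n>0$. Denote by $\ft_e$ the spin$^c$ structure of degree $e$ on $N_1$ or on $N_2$. Two of these agree on $Y$ exactly when their degrees are congruent modulo $n$, and their restrictions are the torsion structures of $Y$. For $y\in\A$ put
$$
\al_e(y)=\check\psi(N_1,\ft_e;y)\in\HM(Y),\qquad \be_e(y)=\hat\psi(N_2,\ft_e;y)\in\widehat{\mathit{HM}}(-Y).
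$$
On $N_1$ we have $c_1(\ft_e)\cdot\Si=2e+2-2g+n$. So $\al_e(y)$ has degree $\delta_e-\deg y$ by \eqref{degree}.

Since $H^1(N_i)\to H^1(Y)$ is onto, the sum in \eqref{glue1} has at most one term when a piece is a disk bundle. By \eqref{P},
\begin{equation}\label{gram}
\langle\al_e(y),\be_b(y')\rangle=\begin{cases}\pm\Res(J_bJ_{b+n}\cdots J_e\,yy')&\text{if }e-b\in n\Z_{\geq0},\\0&\text{otherwise.}\end{cases}
\end{equation}
A non-zero pairing forces $y$ and $y'$ to have the same parity, so the sign depends only on the parity of $y$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item[(1)] The classes $\al_e(y)$, for $e\geq0$ and $y\in B_e$, form a basis of $\HM(Y;\Q)$.
\item[(2)] A class that pairs to zero with every $\be_b(y')$ is zero.
\item[(3)] If $y\in I_e$, then $\al_e(y)=\al_{e-n}(J_ey)$. If $e<0$, then $\al_e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-trivial finite combination of the listed classes, and let $e$ be the largest index that occurs. By \eqref{gram}, only the terms of index $e$ pair with $\be_e(y')$. They do so, up to sign, by the Poincar\'e pairing of $\Sym^e\Si$. Hence some $\be_e(y')$ detects the combination, and the classes are independent. Their number in each degree is the upper bound of Lemma~\ref{bound1}. This proves (1) and (2).

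If $y\in I_e$, then $\al_e(y)$ and $\al_{e-n}(J_ey)$ have the same pairing with $\be_b(y')$ for $b\neq e$. For $b=e$ both pairings vanish, because $J_eyy'\in\A$. If $e<0$, every factor in \eqref{gram} lies in $\A$, so all the pairings vanish. Now (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $n>0$]
The extension of $\s_i|_{X_i^\circ}$ by $\ft_{d_j}$ is $\s_{i,j}$. Put $\psi_1=\hat\psi(X_1^\circ,\s_1;z_1)$ and $\psi_2=\check\psi(X_2^\circ,\s_2;z_2)$. By \eqref{glue1},
\begin{equation}\label{caps}
\langle\al_{d_j}(y),\psi_1\rangle=\pm\Res(h_jy),\qquad \langle\psi_2,\be_{d_i}(y')\rangle=\pm\Res(f_iy').
\end{equation}
So $h_j=0$ when $d_j<0$, by Lemma~\ref{basis}(3).

By Lemma~\ref{basis}(1), $\psi_2$ is a finite sum $\sum_j\al_{d_j}(y_j)$. The class $\psi_2$ is homogeneous and $\delta_e-\delta_{e-n}=2(e+1-g)$ is even, so all the $y_j$ have the same parity. Pair the sum with $\be_{d_i}(y')$. By \eqref{gram} and \eqref{caps} we get \eqref{keya}, after a common change of sign of the $y_j$ if necessary. Pairing it with $\psi_1$ gives \eqref{keyb}.

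The parity of the $y_j$ is that of the $f_i$, namely the parity of $1+b_1(X_2)+b^+(X_2)+\deg z_2$. Hence $\ve$ does not depend on the spin$^c$ structures.
\end{proof}

\subsection{The trivial disk bundle}

\begin{proof}[Proof of Proposition~\ref{key} for $n=0$]
Put $\al(y)=\psi(N_1;y)$ and $\be(y)=\psi(N_2;y)$. Put $\psi_i=\psi(X_i^\circ;z_i)$. By \eqref{P} and \eqref{glue0},
\begin{align*}
\langle\al(y),\be(y')\rangle&=\pm\sum_{a\geq0}t^a\Res(J_d^{\,a+1}yy'),\\
\langle\al(y),\psi_1\rangle&=\pm\sum_jt^j\Res(h_jy),\\
\langle\psi_2,\be(y')\rangle&=\pm\sum_it^{-i}\Res(f_iy').
\end{align*}
For $y,y'\in B_d$, the first line is a matrix over $\Q[[t]]$ that preserves parity. Its constant term is the Poincar\'e pairing up to sign, so it is invertible. By Lemma~\ref{bound0}, the $\al(y)$ with $y\in B_d$ form a basis of $H_d$.

By the third line, the coordinates of $\psi_2$ in this basis lie in $\Q((t))$ and involve one parity only. Thus $\psi_2=\pm\sum_jt^{-j}\al(y_j)$, where $y_j$ lies in the rational span of $B_d$ and vanishes for $j\gg0$. Pair this with $\be(y')$, for arbitrary $y'\in\A$. The coefficient of $t^{-i}$ gives \eqref{keya}. Pair it with $\psi_1$. The coefficient of $t^0$ gives \eqref{keyb}.

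Finally, \eqref{keya} shows that $f_i=0$ for $i\gg0$. Exchanging $X_1$ and $X_2$ gives $h_j=0$ for $j\ll0$.
\end{proof}

\subsection{Conclusion; proofs of Theorems~\ref{thmA} and~\ref{thmB}}

It remains to eliminate the $y_j$. Define
$$
F_i=\sum_{j\geq i}J_{(i)}\cdots J_{(j)}\,y_j,\qquad w_i=y_i+[F_{i+1}]_+\in\A\otimes\Q .
$$
By \eqref{keya}, $[F_i]_-=f_i$. Therefore
\begin{equation}\label{rec}
F_i=J_{(i)}(y_i+F_{i+1})=J_{(i)}(w_i+f_{i+1}).
\end{equation}
The functional \eqref{rel} for $(X_2,\s_{2,i},z_2)$ thus sends $y$ to
\begin{equation}\label{dual}
\Res(f_iy)-\Res\big(f_{i+1}[J_{(i)}y]_+\big)=\Res\big((F_i-J_{(i)}f_{i+1})\,y\big)=\Res(J_{(i)}w_iy).
\end{equation}
In other words, it is $\PD(w_i)$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $z$ is homogeneous. If $\Si\cdot\Si\le0$, take the given manifold as $X_2$ and take $X_1=P$. The right side of \eqref{dual} vanishes for $y\in I_{d_i}$, which is the claim. If $\Si\cdot\Si>0$, take the given manifold as $X_1$. Pair the identity of Lemma~\ref{basis}(3) with $\psi_1$ and use \eqref{caps}.

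In both cases \eqref{rel} is an integer-valued functional on $\A/I_d=H^*(\Sym^d\Si;\Z)$. This group is torsion-free, so the functional is an integral homology class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The $h_j$ vanish for $j\ll0$, while $f_j$, $w_j$, $F_j$ and $q_j$ vanish for $j\gg0$. So all the sums below are finite. Substitute $y_j=w_j-[F_{j+1}]_+$ in \eqref{keyb}, shift the index, and apply \eqref{rec}:
\begin{align*}
\sum_j\Res(h_jy_j)&=\sum_j\Big(\Res(h_jw_j)-\Res\big(h_{j-1}[F_j]_+\big)\Big)\\
&=\sum_j\Big(\Res(h_jw_j)-\Res\big(h_{j-1}[J_{(j)}w_j]_+\big)\Big)-\sum_j\Res\big(h_{j-1}J_{(j)}f_{j+1}\big).
\end{align*}
The $j$-th term of the first sum is the value of $\SW^{X_1,\Si}(\s_{1,j};z_1)$ on $w_j$. By \eqref{dual}, this is its intersection number with $\SW^{X_2,\Si}(\s_{2,j};z_2)$. This proves \eqref{sum}.

Similarly, by the definition of $q_j$,
\begin{align*}
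\sum_j\SW^{X_1,\Si}(\s_{1,j};z_1)\cdot\PD(q_j)&=\sum_j\Res\Big(h_j\big(q_j-[J_{(j+1)}q_{j+1}]_+\big)\Big)\\
&=\sum_j\Res\big(h_jJ_{(j+1)}f_{j+2}\big).
\end{align*}
This is the second sum in \eqref{sum}, and \eqref{diag} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
Let $\Theta=a_1b_1\cdots a_gb_g$, and take $z_i=1$. The hypotheses give $S_i(\s)=\SW_{X_i}(\s;1)\,\Theta U^{-1}$. Since $\Theta^2=0$, the second sum in \eqref{sum} vanishes.

Let $\lambda_k(y)$ be the coefficient of the monomial $U^k$ in $y$, with $\lambda_k=0$ for $k<0$. For $d=d(\s)$,
$$
\SW^{X_i,\Si}(\s;1)=\SW_{X_i}(\s;1)\,\lambda_0-\SW_{X_i}(\s-\Si;1)\,\lambda_{d+1-g}.
$$
The two terms have degrees $0$ and $2(d+1-g)$. As $g\geq2$, two such degrees add up to $2d$ in only two cases. Either both are $0$ and $d=0$, or both are $2(d+1-g)$ and $d=2g-2$.

In the first case $\lambda_0\cdot\lambda_0=1$. In the second, put $w=(-1)^{g-1}[U^{g-1}e^{-\theta/U}]_+$. Then $J_{2g-2}w=(-1)^{g-1}+\Theta U^{-g}$, so $\PD(w)=\lambda_{g-1}$. Hence $\lambda_{g-1}\cdot\lambda_{g-1}=\lambda_{g-1}(w)=(-1)^{g-1}$.
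\end{proof}

\subsection{Examples and tunneling spaces}

\begin{example}
The quintic surface is the sum of $X_1=\mathbb{CP}^2$ and a quartic surface $X_2$ blown up at $20$ points, along a plane quartic curve. Here $g=3$ and $n=16$. For the classes $D_1=D_2=0$, the right side of \eqref{sum} is $1$.

The canonical class is glued from $D_i=K_{X_i}+\Si$, with $d=4$. The two relative invariants for $j=0$ are $\lambda_2$ and $-\lambda_2$, with intersection number $-1$. For $j=1$, the two terms of \eqref{rel} for $\mathbb{CP}^2$ cancel. All other terms vanish. This agrees with the known value $(-1)^{\chi(\mathcal O)}=-1$.
\end{example}

\begin{example}\label{ex81}
Take $g=4$, $n=1$, $X_1=X_2=X=P$, $z_i=1$, and the class $2\Si_1+F$ on $X$. By \eqref{P}, its invariant is $\Res(J_1J_2J_3)=81$. The first sum in \eqref{sum} has three non-zero terms:
$$
\Res\big(J_1[J_2J_3]_+\big)=9,\qquad\Res\big([J_1]_+J_2[J_3]_+\big)=11,\qquad\Res\big([J_1J_2]_+J_3\big)=65 .
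$$
They add up to $85$. The second sum is $\Res([J_1]_-J_2[J_3]_-)=4$.
\end{example}

\begin{remark}\label{tunnel}
The tunneling spaces need not be regular for any choice of the complex structure on $\Si$ and the connection on $Y$. By \cite{MOY}, for $b+an<g-1$ the tunnelings between $\Sym^b\Si$ and $\Sym^{b+an}\Si$ correspond to the effective divisors on $P$ of class $D=a\Si_1+bF$ that contain neither section.

Take $g=6$, $n=1$ and $a=b=2$. The expected real dimension is $D\cdot D-K_P\cdot D=-2$. In $\mathrm{Pic}^2(\Si)$, the loci $\{h^0(E)>0\}$ and $\{h^0(E\otimes\mathcal N^2)>0\}$ have classes $\theta^4/4!$ and $\theta^2/2!$. Their intersection number is $15$, so they meet. Non-zero sections of $E$ and of $E\otimes\mathcal N^2$ then define a divisor of the required kind. So this tunneling space is never empty.
\end{remark}

\section{Rim tori}\label{rim}

Let $n>0$ and $g\geq1$. Let $\ft$ be the restriction of $\ft_d$ to $Y$. The configuration space of $(Y,\ft)$ has fundamental group $H^1(Y;\Z)=H^1(\Si;\Z)$. So each point $\chi$ of the torus $\T=\mathrm{Hom}(H^1(\Si;\Z),\C^*)$ gives a local system, and a group $\HM(Y,\ft;\chi)$ \cite[Sec.~22.6]{KM}.

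For large $n$, the twisted Heegaard Floer groups were studied by Mark \cite{Mark}. We bound the monopole groups for every $n>0$ by a first-order deformation argument of the kind introduced by Green--Lazarsfeld \cite{GL}.

\begin{lemma}\label{twisted}
If $\chi\in\T$ has infinite order, then
$$
\dim\HM_m(Y,\ft;\chi)\le\sum_e\binom{2g-2}{e},
$$
where $e$ runs over the integers with $0\le e\le2g-2$, $e\equiv d\pmod n$ and $\delta_e-e=m$.
\end{lemma}

\begin{proof}
\emph{Step 1: the $H_1$-action.} By Lemma~\ref{basis}(3), the map
$$
y\longmapsto\al_e(y)-\al_{e-n}([J_ey]_+)
$$
descends to $V_e$. The argument for Lemma~\ref{basis}(1) shows that these maps give an isomorphism
$$
\bigoplus_{e\equiv d}V_e\otimes\C\cong\HM(Y,\ft;\C).
$$
For $a\in H_1(\Si)$ we have $a\cdot\al_e(y)=\pm\al_e(ay)$, since both sides have the same pairings with all $\be_b(y')$. Also $[J_eay]_+=a[J_ey]_+$. So $a$ preserves each summand, and acts on it by multiplication up to sign.

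Fix $a\neq0$. The complex $(V_e\otimes\C,a)$ is the space of invariants of the symmetric group in the $e$-th tensor power of $(H^*(\Si;\C),\PD(a)\wedge)$. The latter complex has cohomology $\C^{2g-2}$, in degree $1$. By the K\"unneth formula, $(V_e\otimes\C,a)$ has cohomology $\Lambda^e\C^{2g-2}$, in degree $e$. Hence the homology of $(\HM(Y,\ft;\C),a)$ in degree $m$ has exactly the dimension in the statement.

\emph{Step 2: one character.} The Floer complex has finite rank in each degree, and its differential is a Laurent polynomial in $\chi$. Along $\chi=\exp(\tau a)$, the differential is $\partial+\tau\partial'+O(\tau^2)$. Here $\partial'$ counts trajectories weighted by a $1$-cocycle representing $a$, so it induces the action of $a$ up to sign. By the spectral sequence of the $\tau$-adic filtration, the dimension for small $\tau\ne0$ is at most the one found in Step~1.

So the set $W\subset\T$ where the bound in degree $m$ fails is a proper Zariski closed subset. It is invariant under $\mathrm{Sp}(2g,\Z)$, because orientation-preserving diffeomorphisms of $\Si$ lift to $N_1$ and preserve $\ft_d$.

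\emph{Step 3: all characters of infinite order.} It is a standard fact that such a set consists of torsion points, and we recall the proof. For $w\in H^1(\Si;\Z)$, let $\T_w$ be the subtorus of characters $x\mapsto c^{\,x\cdot w}$ with $c\in\C^*$. Suppose $\chi'\in W$ and $\chi'(w)$ has infinite order. The powers of the transvection along $w$ move $\chi'$ through a Zariski dense subset of $\chi'\T_w$. Therefore $\chi'\T_w\subset W$.

Now suppose $\chi\in W$ has infinite order. Choose linearly independent $w_1,\dots,w_{2g}$ with each $\chi(w_i)$ of infinite order. Assume that $\chi\T_{w_1}\cdots\T_{w_k}\subset W$. The points of this coset whose value on $w_{k+1}$ has infinite order are dense in it. So $\chi\T_{w_1}\cdots\T_{w_{k+1}}\subset W$. By induction $W=\T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By the Mayer--Vietoris sequence, $\chi$ is trivial on the images of $H^1(X_1^\circ;\Z)$ and $H^1(X_2^\circ;\Z)$. So the local system pulls back trivially to the configuration space of each piece. The identifications of $\s_i|_Y$ with $\ft$ fix the trivializations.

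We obtain a class $\psi_2\in\HM(Y,\ft;\chi)$ from $X_2^\circ$, and a functional $\psi_1$ on this group from $X_1^\circ$. By Lemma~\ref{twisted} the group vanishes in large degrees. So the periodic group $\overline{\mathit{HM}}(Y,\ft;\chi)$ vanishes, and $\HM\to\widehat{\mathit{HM}}$ is an isomorphism. Hence $\psi_2$ is independent of the perturbation, even if $b^+(X_2)=1$.

With local coefficients \cite[Secs.~3.7 and 23.3]{KM}, formula \eqref{glue1} reads
$$
\psi_1(\psi_2)=\pm\sum_{r\in\cR}\chi(r)\,\SW_X(\s_1\#\s_2+r;z_1z_2),
$$
with a sign independent of $\chi$. By Lemma~\ref{twisted}, the group has a homogeneous basis labeled by some of the pairs $(e,k)$ with $e\equiv d \pmod n$, $0\le e\le 2g-2$ and $1\le k\le\binom{2g-2}{e}$. The vector labeled $(e,k)$ has degree $\delta_e-e$. Define $\SW_\chi^{X_2,\Si}(\s_{2,j},k;z_2)$ to be the coordinate of $\psi_2$ along the vector $(d_j,k)$. Define $\SW_\chi^{X_1,\Si}(\s_{1,j},k;z_1)$ to be the value of $\psi_1$ on that vector. Set both to zero for unused labels. This gives the formula.

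Since $\cR$ is infinite, $X$ contains a non-torsion class of square zero that is orthogonal to a positive class from $X_2^\circ$. So $b^+(X)\geq2$, and only finitely many $r$ contribute. The left side of the formula is then a regular function on $\mathrm{Hom}(\cR,\C^*)$. The characters of infinite order are dense in this group, so they determine all its coefficients.
\end{proof}

\end{document}
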